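# On the second order term in the generalized quantum Stein's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the test of $n$ copies of a quantum state $\rho$ against a convex set of correlated alternatives satisfying the axioms of Brandão and Plenio, such as the separable states. We show that the optimal exponent differs from the $n$-copy relative entropy by $O(\sqrt n)$. We then prove that the Gaussian second order expansion holds if and only if the regularization of the relative entropy converges at rate $o(n^{-1/2})$. In that case the regularized relative entropy is differentiable at $\rho$, and the dispersion is the variance of its gradient. The condition holds for every state when the polar sets are stable under tensor products, a case in which the error was known to be $O(n^{2/3}\log n)$. In entanglement testing it holds for every state whose relative entropy of entanglement is additive. Two examples show that it does not follow from the axioms. The proofs approximate a log-likelihood operator by a sum of independent one-body operators.

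## 1. Introduction

The quantum Stein's lemma of Hiai and Petz [11] and Ogawa and Nagaoka [18] identifies the relative entropy as the best decay rate of the error of the second kind, when $\rho^{\otimes n}$ is tested against $\sigma^{\otimes n}$. The next term was found by Tomamichel and Hayashi [22] and by Li [15], who extended a classical theorem of Strassen [21]. If the error of the first kind is at most $\varepsilon$, then minus the logarithm of the smallest error of the second kind is
$$
nD(\rho\|\sigma)+\sqrt{nV(\rho\|\sigma)}\,\Phi^{-1}(\varepsilon)+o(\sqrt n). \tag{1.1}
$$

In many problems the alternative is not a product state. To certify entanglement, for instance, one has to reject all separable states, however correlated across the copies. Brandão and Plenio [3] proposed a generalization of Stein's lemma to such alternatives. A gap in their argument was found in [2], and the statement was later proved by Hayashi and Yamasaki [10] and by Lami [14]. This paper is concerned with the analogue of (1.1) in that setting, which we now describe.

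**Notation 1.1.** Let $\mathcal H$ be a Hilbert space of finite dimension $d$, and let $\rho$ be a state on $\mathcal H$, not necessarily faithful. Logarithms are natural, $S$ is the von Neumann entropy, and $\Phi$ is the standard normal distribution function. If the support of $\sigma\ge0$ contains that of $\rho$, set
$$
D(\rho\|\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma),\qquad V(\rho\|\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma)^2-D(\rho\|\sigma)^2 .
$$
Otherwise $D(\rho\|\sigma)=\infty$. Let $F_0=\{1\}$ and, for $n\geq1$, let $F_n$ be a set of nonnegative operators on $\mathcal H^{\otimes n}$ such that:

- **(A1)** $F_n$ is convex, compact and stable under permutations of the factors;
- **(A2)** $F_n\otimes F_m\subset F_{n+m}$;
- **(A3)** $F_1$ contains a positive definite operator $\tau$;
- **(A4)** for some $\kappa\ge1$, each $\sigma\in F_n$ satisfies $\operatorname{Tr}_n\sigma\le\kappa\sigma'$ for some $\sigma'\in F_{n-1}$.

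Here $\operatorname{Tr}_n$ is the trace over the last factor. The axioms of [3] are the case where the $F_n$ consist of states and $\kappa=1$. A test is an operator $0\le T\le1$. For $0<\varepsilon<1$, let
$$
\beta_n(\varepsilon)=\min\Big\{\max_{\sigma\in F_n}\operatorname{Tr}\sigma T:\ T\text{ a test},\ \operatorname{Tr}\rho^{\otimes n}T\ge1-\varepsilon\Big\},\qquad R_n(\varepsilon)=-\log\beta_n(\varepsilon),
$$
$$
D_n(\rho)=\min_{\sigma\in F_n}D(\rho^{\otimes n}\|\sigma),\qquad D^\infty(\rho)=\lim_n\frac{D_n(\rho)}n=\inf_n\frac{D_n(\rho)}n .
$$
The letter $C$ stands for constants which may depend on $\rho$ and on the family $(F_n)$, but not on $n$ or $\varepsilon$.

The limit exists because $D_n$ is subadditive. By (A3) and (A4), $|D_n|\le Cn$ uniformly over all states. The regularization cannot be removed in general, even for separable states [23].

The generalized quantum Stein's lemma states that
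$$
R_n(\varepsilon)=nD^\infty(\rho)+o(n). \tag{1.2}
$$
An explicit error term was obtained by Fang, Fawzi and Fawzi [7] when the polar sets $F_n^\circ=\{X\ge0:\operatorname{Tr}X\sigma\le1\text{ for all }\sigma\in F_n\}$ satisfy
$$
F_n^\circ\otimes F_m^\circ\subset F_{n+m}^\circ . \tag{1.3}
$$
Their result, which also allows a composite null hypothesis, bounds the error in (1.2) by $O(n^{2/3}\log n)$. The exact second order term is known for some alternatives with a single-letter solution, such as those of Hayashi and Tomamichel [9]. Upper bounds follow from (1.1) by fixing one alternative; see [8]. To the best of our knowledge, it has remained open when the full expansion
$$
R_n(\varepsilon)=nD^\infty(\rho)+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n)\qquad\text{for all }\varepsilon\in(0,1) \tag{1.4}
$$
holds, and what $V$ should be when the regularization is needed.

Our Theorem 2.2 shows that $R_n(\varepsilon)=D_n(\rho)+O(\sqrt n)$ under (A1)–(A4) alone. Theorem 2.4 then shows that (1.4) holds if and only if
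$$
D_n(\rho)=nD^\infty(\rho)+o(\sqrt n), \tag{1.5}
$$
and it expresses $V$ through the gradient of $D^\infty$ at $\rho$. In particular, (1.4) holds for every state under (1.3).

The proofs replace $F_n$ by one element $\sigma_n$ which dominates all its permutation invariant elements up to a polynomial factor. This is a relative version of the universal symmetric state used in [4, 9]. We show that $\log\sigma_n$ is Lipschitz with respect to collective rotations, up to a logarithmic error. The use of replacements of subsystems to gain regularity is related to the blurring of [14] and to the Wasserstein methods of [5, 16]. Under (1.5), the expectations of the log-likelihood operator in product states near $\rho$ are asymptotically affine. We deduce that the operator itself is close to a sum of independent terms. This step works at the scale of quantum local asymptotic normality [13], and uses Berezin's principle [1] that an operator is determined by its expectations in coherent states.

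The main results are stated in Section 2 and applied in Section 3, which also contains the two counterexamples. Their proofs are given in Section 4. They use a theorem on Lipschitz operators which is proved in Appendix A. Appendix B collects two auxiliary lemmas.

## 2. Main results

Since $\rho$ may be singular, derivatives at $\rho$ are taken along purifications.

**Notation 2.1.** Write $\rho=\sum_{i=1}^rp_i|e_i\rangle\langle e_i|$ with all $p_i>0$. Let $\mathcal K=\mathcal H\otimes\mathbb C^r$, $q=\dim\mathcal K$, and $\omega=\sum_i\sqrt{p_i}\,e_i\otimes f_i$, where $(f_i)$ is the canonical basis of $\mathbb C^r$. For a unit vector $v\in\mathcal K$, let $\rho_v$ and $\rho'_v$ be its marginals on $\mathcal H$ and $\mathbb C^r$. Thus $\rho_\omega=\rho$, and $\rho':=\rho'_\omega$ is positive definite. For $x\in\omega^\perp$, set
$$
[x]=\frac{\omega+x}{\sqrt{1+|x|^2}},\qquad u(x)=D^\infty(\rho_{[x]}).
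$$
Gradients of $u$ refer to the real scalar product $\operatorname{Re}\langle\cdot,\cdot\rangle$ on $\omega^\perp$.

### 2.1. Approximation by the $n$-copy relative entropy

**Theorem 2.2.** *Assume (A1)–(A4). For every $n\ge1$ and $\varepsilon\in(0,1)$,*
$$
D_n(\rho)-C\sqrt{\frac n\varepsilon}\ \le\ R_n(\varepsilon)\ \le\ D_n(\rho)+C\sqrt{\frac n{1-\varepsilon}} .
$$

**Remark 2.3.** The order $\sqrt n$ is optimal by (1.1). The proof does not use (1.2), and so gives another proof of it. One cannot replace $D_n(\rho)$ by $nD^\infty(\rho)$; see Proposition 3.3.

### 2.2. The Gaussian expansion

**Theorem 2.4.** *Assume (A1)–(A4). The expansion (1.4) holds for some $V\geq0$ if and only if (1.5) holds. In that case $u$ is differentiable at $0$, and*
$$
V=\tfrac14\,|\nabla u(0)|^2. \tag{2.1}
$$

**Remark 2.5.** Suppose that $\rho$ is faithful and satisfies (1.5). The map $x\mapsto\rho_{[x]}$ then has a smooth local right inverse, given by the canonical purification. Hence $D^\infty$ is differentiable at $\rho$. If the self-adjoint operator $G$ is its gradient, then $\nabla u(0)=2\big((G-\operatorname{Tr}\rho G)\otimes1\big)\omega$, and (2.1) reads
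$$
V=\operatorname{Tr}\rho G^2-(\operatorname{Tr}\rho G)^2 .
$$
For $F_n=\{\sigma^{\otimes n}\}$ one may take $G=\log\rho-\log\sigma$, and (1.1) is recovered.

For the separable states, Theorem 2.4 reduces (1.4) to a question about the relative entropy of entanglement alone. We do not decide whether (1.5) holds for every bipartite state in that case. Composite null hypotheses are not treated either.

## 3. Applications

We verify (1.5) in two situations, and then show that it can fail.

### 3.1. Polar sets stable under tensor products

**Corollary 3.1.** *Assume (A1)–(A3) and (1.3). Then (A4) holds and, for every state $\rho$,*
$$
0\le D_n(\rho)-nD^\infty(\rho)\le2d^2\log(n+1). \tag{3.1}
$$
*Consequently (1.4) holds for every $\rho$, with $V$ given by (2.1).*

A logarithmic bound of the type (3.1) is due to [7]. We include a short proof.

*Proof.* Let $\kappa=\max(1,\max_{\sigma\in F_1}\operatorname{Tr}\sigma)$, so that $1/\kappa\in F_1^\circ$. Let $n\ge2$, $\sigma\in F_n$ and $Y=\operatorname{Tr}_n\sigma/\kappa$. By (1.3), $\operatorname{Tr}XY\le1$ for all $X\in F_{n-1}^\circ$. Suppose that $Y$ lies outside the closed convex set of self-adjoint operators dominated by an element of $F_{n-1}$. Separation then gives $X\ge0$ with $\operatorname{Tr}XY>\max_{\sigma'\in F_{n-1}}\operatorname{Tr}X\sigma'>0$, a contradiction. So (A4) holds.

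Let $\sigma_n$ and $N_n=(n+1)^{d^2}$ be as in Lemma 4.1 below. The spectral projections of $\sigma_n$ are permutation invariant and linearly independent, so there are at most $N_n$ of them. Let $\mu$ be the pinching of $\rho^{\otimes n}$ by these projections. It is an average of at most $N_n$ unitary conjugates of $\rho^{\otimes n}$, whence $S(\mu)\le nS(\rho)+\log N_n$.

The operator $X=\sigma_n^{-1}\mu/N_n$ is nonnegative and permutation invariant. It belongs to $F_n^\circ$ by Lemma 4.1, and
$$
\operatorname{Tr}\rho^{\otimes n}\log X=-S(\mu)-\operatorname{Tr}\rho^{\otimes n}\log\sigma_n-\log N_n\ge D_n(\rho)-2\log N_n .
$$
By (1.3), $X^{\otimes k}\in F_{nk}^\circ$. Measuring in an eigenbasis of $X^{\otimes k}$ and using Jensen's inequality, we get for $\sigma\in F_{nk}$
$$
D(\rho^{\otimes nk}\|\sigma)\ge\operatorname{Tr}\rho^{\otimes nk}\log X^{\otimes k}-\log\operatorname{Tr}\sigma X^{\otimes k}\ge k\big(D_n(\rho)-2\log N_n\big).
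$$
Dividing by $k$ and letting $k\to\infty$ gives (3.1). Theorem 2.4 completes the proof. ∎

Here are two of the families considered in [7].

The first is the Rains set $F_n=\{\sigma\ge0:\|\sigma^{\rm pt}\|_1\le1\}$ of a bipartite system, where ${\rm pt}$ is the partial transpose [19]. By duality, $X\geq0$ lies in $F_n^\circ$ if and only if $\|Y^{\rm pt}\|\le1$ for some $Y\ge X$, and (1.3) follows. The corollary applies to every state, although $D_n$ is not additive for this family [24].

The second is the set of all outputs of $\mathcal M^{\otimes n}$, entangled inputs being allowed, where $\mathcal M$ is a channel with a faithful output. Here $F_n^\circ=\{X\ge0:(\mathcal M^*)^{\otimes n}(X)\le1\}$, and (1.3) is immediate.

### 3.2. Additive states

**Corollary 3.2.** *Assume (A1)–(A4) and $D_n(\rho)=nD_1(\rho)+o(\sqrt n)$. Let $\sigma\in F_1$ attain $D_1(\rho)$. Then (1.4) holds with $D^\infty(\rho)=D(\rho\|\sigma)$ and $V=V(\rho\|\sigma)$.*

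*Proof.* Theorem 2.4 gives (1.4) for some $V$. Since $\sigma^{\otimes n}\in F_n$, $R_n(\varepsilon)$ is at most the expression (1.1). Hence $\sqrt V\,\Phi^{-1}(\varepsilon)\le\sqrt{V(\rho\|\sigma)}\,\Phi^{-1}(\varepsilon)$ for all $\varepsilon$. As $\Phi^{-1}$ takes both signs, the two variances are equal. ∎

Thus, whenever the relative entropy of entanglement is additive on the copies of $\rho$, rejecting all separable states is no harder, to second order, than rejecting the copies of a closest one. Classes of such states are given in [20].

### 3.3. Two counterexamples

**Proposition 3.3.** *Each of the following occurs for some state $\rho$ and some family satisfying the axioms of [3].*

*(i) Given any sequence $b_n=o(n)$, $R_n(\varepsilon)\ge nD^\infty(\rho)+b_n$ for all $n$ and $\varepsilon$.*

*(ii) $R_n(\varepsilon)=nD^\infty(\rho)+\frac12\sqrt n\,\Phi^{-1}\big(\frac{1+\varepsilon}2\big)+o(\sqrt n)$ for all $\varepsilon$.*

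*Proof.* For $I\subset\{1,\dots,n\}$, let $X^{I}$ act as $X$ on each factor in $I$ and as the identity elsewhere.

(i) Choose a nonnegative, nondecreasing, concave sequence $a_n=o(n)$ with $a_n\ge b_n$. Then $s_n=n+a_n$ is subadditive. Let $d=2$ and $\rho=P=|1\rangle\langle1|$. Let $F_n$ be the set of states with $\operatorname{Tr}\sigma P^I\le e^{-s_{|I|}}$ for all nonempty $I$. The axioms hold, (A2) by subadditivity. The set $F_n$ contains $e^{-s_n}P^{\otimes n}+(1-e^{-s_n})|0\rangle\langle0|^{\otimes n}$. This state and the test $(1-\varepsilon)P^{\otimes n}$ show that $\beta_n(\varepsilon)=(1-\varepsilon)e^{-s_n}$. By Theorem 2.2, $D^\infty(\rho)=1$.

(ii) Let $d=3$, with basis indexed by $0,1,2$, and put
$$
\rho=\operatorname{diag}(0,\tfrac12,\tfrac12),\qquad X=\operatorname{diag}(0,e,e^2),\qquad Y=\operatorname{diag}(0,e^2,e).
$$
Let $F_n$ be the set of states with $\operatorname{Tr}\sigma X^I\le1$ and $\operatorname{Tr}\sigma Y^I\le1$ for all $I$. The axioms again hold. For a word $w\in\{1,2\}^n$ with $n_1$ ones and $n_2$ twos, the larger of the two entries of $X^{\otimes n}$ and $Y^{\otimes n}$ at $w$ is $e^{z(w)}$, where
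$$
z(w)=\tfrac32n+\tfrac12|n_1-n_2| .
$$
The test $\{z\ge a\}$ has probability at most $2e^{-a}$ under every element of $F_n$. On the other hand, $F_n$ contains the diagonal state with mass $2^{-n}e^{-z(w)}$ at each such word and the remaining mass at $0\cdots0$. Its log-likelihood ratio is $z$. The claim follows from Lemma B.1(ii) and the central limit theorem for $n_1-n_2$, with $D^\infty(\rho)=3/2$. ∎

## 4. Proof of the main results

Throughout this section (A1)–(A4) are in force. An operator is called *invariant* if it commutes with the permutations of the $n$ factors. We write $\beta(\varepsilon;\mu,\sigma)$ for the smallest error of the second kind when $\mu$ is tested against the single alternative $\sigma$.

**Lemma 4.1.** *Let $N_n=(n+1)^{d^2}$. There is a positive definite invariant $\sigma_n\in F_n$ such that $\sigma\le N_n\sigma_n$ for every invariant $\sigma\in F_n$. Moreover, for every state $\mu$ on $\mathcal H$ and every $\varepsilon$,*
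$$
D_n(\mu)\le D(\mu^{\otimes n}\|\sigma_n)\le D_n(\mu)+\log N_n, \tag{4.1}
$$
$$
\beta(\varepsilon;\rho^{\otimes n},\sigma_n)\le\beta_n(\varepsilon)\le N_n\,\beta(\varepsilon;\rho^{\otimes n},\sigma_n). \tag{4.2}
$$

*Proof.* The invariant self-adjoint operators form a real vector space of dimension $\binom{n+d^2-1}{n}\le N_n$. Let $k$ be the dimension of the span of the invariant elements of $F_n$. Among these elements choose $s_1,\dots,s_k$ maximizing the absolute value of their determinant in a fixed basis of the span. By Cramer's rule, every invariant $\sigma\in F_n$ is of the form $\sum a_js_j$ with $|a_j|\le1$. Hence $\sigma\le\sum s_j$, and we take $\sigma_n=k^{-1}\sum s_j$. This operator is positive definite since it dominates $\tau^{\otimes n}/N_n$.

By convexity, $D_n(\mu)$ is attained at an invariant operator, which gives (4.1). An optimal test against $\sigma_n$ can be taken invariant. Its value on $\sigma\in F_n$ then equals its value on the average of $\sigma$ over permutations, which gives (4.2). ∎

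Define the log-likelihood operator on $\mathcal K^{\otimes n}$ by
$$
L_n=-\log\sigma_n\otimes1+1\otimes\log\rho'^{\otimes n}.
$$
Let $Z_n$ be a random variable whose law is the spectral measure of $L_n$ in the vector $\Omega_n=\omega^{\otimes n}$. Diagonalizing $\sigma_n$ and $\rho'$ shows that $Z_n$ is the variable attached to $(\rho^{\otimes n},\sigma_n)$ in Lemma B.1. In particular $\mathbb EZ_n=D(\rho^{\otimes n}\|\sigma_n)$.

For a unit vector $v\in\mathcal K$ write $\langle A\rangle_v=\langle v^{\otimes n},Av^{\otimes n}\rangle$. Since $S(\rho_v)=S(\rho'_v)$,
$$
\langle L_n\rangle_v=D(\rho_v^{\otimes n}\|\sigma_n)-nD(\rho_v'\|\rho').
$$
The function $v\mapsto D(\rho'_v\|\rho')$ is bounded, nonnegative, smooth near $\omega$ and zero at $\omega$. Hence, by (4.1),
$$
|\langle L_n\rangle_v-D_n(\rho_v)|\le C\big(\log(n+1)+n|v-\omega|^2\big). \tag{4.3}
$$

For an operator $B$ on $\mathcal K$, let $\widehat B=B_1+\dots+B_n$, where $B_i$ acts on the $i$th factor. We say that $A$ is *$M$-Lipschitz* if it is self-adjoint and invariant, and $\|[A,\widehat B]\|\le M\|B\|$ for all $B$.

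**Lemma 4.2.** *There is a $Cn$-Lipschitz operator $H_n$ such that $\|H_n-L_n\|\le C\log(n+1)$.*

*Proof.* Let $U=1+tX$ be a unitary on $\mathcal K$, with $t=\|U-1\|$ and $\|X\|\le1$. For $Y\ge0$ on $\mathcal K^{\otimes n}$ we have $X_iY+YX_i^*\le Y+X_iYX_i^*$, so that
$$
U_iYU_i^*\le(1+t)(Y+tX_iYX_i^*).
$$
Averaging over the $q^2$ Weyl unitaries of the $i$th factor shows that every $Y'\geq0$ satisfies $Y'\le q\,1_i\otimes\operatorname{Tr}_iY'$. Therefore
$$
X_iYX_i^*\le q\,1_i\otimes\operatorname{Tr}_i(X_iYX_i^*)\le q\,1_i\otimes\operatorname{Tr}_iY .
$$
Take $Y=\sigma\otimes1$ with $\sigma\in F_n$, and let $\lambda$ be the smallest eigenvalue of $\tau$. By (A1)–(A4), the last operator is at most $c\,\sigma'\otimes1$ for some $\sigma'\in F_n$, where $c=qr\kappa/\lambda$. By convexity,
$$
U_i(\sigma\otimes1)U_i^*\le(1+t)(1+ct)\,\sigma''\otimes1\qquad\text{for some }\sigma''\in F_n .
$$
Apply this for $i=1,\dots,n$ in turn, starting from $\sigma_n$. Averaging the resulting inequality over permutations and using Lemma 4.1, we obtain
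$$
U^{\otimes n}(\sigma_n\otimes1)U^{*\otimes n}\le N_ne^{(1+c)nt}\,\sigma_n\otimes1 .
$$
The same holds for $U^*$. Set $K=-\log\sigma_n\otimes1$ and $K^U=U^{\otimes n}KU^{*\otimes n}$. Since the logarithm is operator monotone,
$$
\|K^U-K\|\le C\big(n\|U-1\|+\log(n+1)\big). \tag{4.4}
$$

We now smooth $K$ at the scale $\delta=\log(n+1)/n$. Let $\chi(U)=a(\delta-\|U-1\|)_+$, where $a$ is chosen so that $\chi$ has Haar integral $1$. The Haar measure $m(t)$ of the ball $\{\|U-1\|\le t\}$ is comparable to $t^{q^2}$ for $t\le2$. Since $a(\delta/2)m(\delta/2)\le1$, we have $a\,m(2\delta)\le C/\delta$.

Put $\widetilde K=\int\chi(U)K^U\,dU$. By (4.4), $\|\widetilde K-K\|\le C\log(n+1)$. For a unitary $W$ with $\|W-1\|\le\delta$,
$$
W^{\otimes n}\widetilde KW^{*\otimes n}-\widetilde K=\int\big(\chi(W^*U)-\chi(U)\big)(K^U-K)\,dU .
$$
The first factor is bounded by $a\|W-1\|$ and vanishes unless $\|U-1\|\le2\delta$. So the integral has norm at most $Cn\|W-1\|$. Taking $W=e^{isB}$ and letting $s\to0$ gives $\|[\widetilde K,\widehat B]\|\le Cn\|B\|$ for self-adjoint $B$, and hence for all $B$. The operator $L_n-K$ is the sum of $n$ copies of $1\otimes\log\rho'$, so it is $Cn$-Lipschitz as well. We take $H_n=\widetilde K+L_n-K$. ∎

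For a unit vector $v$, let $\mathcal N_v=\widehat B$ with $B=1-|v\rangle\langle v|$. This operator counts the factors which are not in the state $v$.

**Lemma 4.3.** *Let $A$ be $M$-Lipschitz, let $v,w$ be unit vectors, and let $\psi=(A-\langle A\rangle_v)v^{\otimes n}$. Then*
$$
|\psi|^2\le\langle\psi,\mathcal N_v\psi\rangle\le\frac{qM^2}n,\qquad|\langle A\rangle_v-\langle A\rangle_w|\le2M|v-w| .
$$

*Proof.* Complete $v$ to an orthonormal basis $v,v_1,\dots,v_{q-1}$, and let $a_j=\widehat B$ for $B=|v\rangle\langle v_j|$. The operators $a_j$ and $\mathcal N_v$ annihilate $v^{\otimes n}$. Hence $a_j\psi=[a_j,A]v^{\otimes n}$ and $\mathcal N_v\psi=[\mathcal N_v,A]v^{\otimes n}$, and these vectors have norm at most $M$.

The vector $\psi$ is symmetric. Consider a normalized symmetric basis vector with occupation numbers $n_0,\dots,n_{q-1}$. The operator $a_j$ moves one factor from $v_j$ to $v$, with amplitude $\sqrt{n_j(n_0+1)}$. So $\sum_ja_j^*a_j=\mathcal N_v(n+1-\mathcal N_v)$ on symmetric vectors, and
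$$
(n+1)\langle\psi,\mathcal N_v\psi\rangle=\sum_j|a_j\psi|^2+|\mathcal N_v\psi|^2\le qM^2 .
$$
Moreover $\mathcal N_v\ge1$ on the orthogonal complement of $v^{\otimes n}$, which contains $\psi$.

For the last bound, choose a self-adjoint $B$ with $\|B\|\le2|v-w|$ such that $e^{iB}v=w$ up to a phase, and differentiate $s\mapsto\langle A\rangle_{e^{isB}v}$. ∎

**Lemma 4.4.** *Let $b_n$ be real numbers and $V\ge0$. Then $(Z_n-b_n)/\sqrt n$ converges in law to $N(0,V)$ if and only if $R_n(\varepsilon)=b_n+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n)$ for all $\varepsilon\in(0,1)$.*

*Proof.* Let $z_n(\varepsilon)=\sup\{a:\mathbb P(Z_n<a)\le\varepsilon\}$, and let $\varepsilon<\varepsilon'<1$. Apply Lemma B.1(i) with $a=z_n(\varepsilon)$. Apply Lemma B.1(ii) with $a=z_n(\varepsilon')+s$, where $s$ is so large that $\varepsilon'/(1+e^{-s})>\varepsilon$. Together with (4.2), this gives
$$
z_n(\varepsilon)-\log N_n\le R_n(\varepsilon)\le z_n(\varepsilon')+c(\varepsilon,\varepsilon'),
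$$
where $c(\varepsilon,\varepsilon')$ does not depend on $n$. Since $\Phi^{-1}$ is continuous, the expansion of $R_n$ is equivalent to the same expansion of the quantiles $z_n$. The latter is equivalent to convergence in law. ∎

### 4.1. Proof of Theorem 2.2

By (4.1) and Lemmas 4.2 and 4.3,
$$
0\le\mathbb EZ_n-D_n(\rho)\le\log N_n,\qquad\operatorname{Var}Z_n\le Cn. \tag{4.5}
$$
By Chebyshev's inequality, $\mathbb P(Z_n<\mathbb EZ_n-C\sqrt{n/\varepsilon})\le\varepsilon$. Lemma B.1(i) and (4.2) then give the lower bound.

For the upper bound, put $\delta=(1-\varepsilon)/4$ and $a=\mathbb EZ_n+C\sqrt{n/\delta}+\log(1/\delta)$. Chebyshev's inequality gives
$$
\mathbb E\,\frac1{1+e^{Z_n-a}}\ge\frac{1-\delta}{1+\delta}\ge1-2\delta .
$$
By Lemma B.1(ii) and (4.2), $e^a\beta_n(\varepsilon)\ge2\delta$, and the upper bound follows. ∎

### 4.2. Proof of Theorem 2.4

Suppose first that (1.4) holds. By Lemma 4.4, $(Z_n-nD^\infty(\rho))/\sqrt n$ converges in law to a centered normal variable. These variables are tight and have bounded variances by (4.5). They are therefore bounded in $L^2$, and their means tend to $0$. By (4.5) again, this is (1.5).

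The converse relies on the following result, which is proved in Appendix A.

**Theorem 4.5.** *Let $v_n$ be unit vectors of $\mathcal K$. Let $A_n$ be an $M\sqrt n$-Lipschitz operator on $\mathcal K^{\otimes n}$ with $|\langle A_n\rangle_{v_n}|\le M$, where $M$ does not depend on $n$. For $\theta\perp v_n$, let $\varphi_n(\theta)=\langle A_n\rangle_w$, where $w$ is the normalization of $v_n+\theta/\sqrt n$.*

*(i) The second derivatives of $\varphi_n$ are bounded on $\{|\theta|\le1\}$, uniformly in $n$.*

*(ii) If $\sup_{|\theta|\le R}|\varphi_n(\theta)|\to0$ for every $R$, then $|A_nv_n^{\otimes n}|\to0$.*

We also need two propositions. The first one does not use (1.5).

**Proposition 4.6.** *There is $\gamma\in\omega^\perp$ such that, with $\ell(x)=2\operatorname{Re}\langle\gamma,x\rangle$,*
$$
u(x)\ge u(0)+\ell(x)-C|x|^{3/2}\qquad\text{for }|x|<1 .
$$

**Proposition 4.7.** *Assume (1.5), and let $\ell$ be as in Proposition 4.6. Then, uniformly for $\theta$ in bounded subsets of $\omega^\perp$,*
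$$
\Delta_n(\theta):=\frac{D_n(\rho_{[\theta/\sqrt n]})-nD^\infty(\rho)}{\sqrt n}\longrightarrow\ell(\theta).
$$

We first show how these statements yield the theorem. Assume (1.5). For small $x\neq0$, take $n=\lceil|x|^{-2}\rceil$. Since $D^\infty\le D_n/n$, Proposition 4.7 gives
$$
u(x)-u(0)\le\Delta_n(\sqrt n\,x)/\sqrt n=\ell(x)+o(|x|).
$$
Together with Proposition 4.6, this shows that $u$ is differentiable at $0$, with $\nabla u(0)=2\gamma$.

Now put
$$
A_n=\frac{H_n-nD^\infty(\rho)}{\sqrt n},\qquad B=|\gamma\rangle\langle\omega|+|\omega\rangle\langle\gamma|,\qquad E_n=A_n-\frac{\widehat B}{\sqrt n}.
$$
Both $A_n$ and $E_n$ are $C\sqrt n$-Lipschitz. By (4.3) and Lemma 4.2,
$$
\big|\langle A_n\rangle_{[\theta/\sqrt n]}-\Delta_n(\theta)\big|\le C\,\frac{\log(n+1)+|\theta|^2}{\sqrt n}. \tag{4.6}
$$
Moreover $\langle\widehat B/\sqrt n\rangle_{[\theta/\sqrt n]}=\ell(\theta)/(1+|\theta|^2/n)$. By Proposition 4.7, it follows that $\langle E_n\rangle_w\to0$ uniformly over unit vectors $w$ with $|w-\omega|\le R/\sqrt n$, for every $R$.

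For real $s$, the vector $v_{n,s}=e^{isB/\sqrt n}\omega$ is within $|s||\gamma|/\sqrt n$ of $\omega$. Theorem 4.5(ii) therefore gives $|E_nv_{n,s}^{\otimes n}|\to0$. By Lemma 4.3, these norms are bounded uniformly for bounded $s$. Since $e^{is\widehat B/\sqrt n}\Omega_n=v_{n,s}^{\otimes n}$, Duhamel's formula and dominated convergence yield
$$
\big|e^{itA_n}\Omega_n-e^{it\widehat B/\sqrt n}\Omega_n\big|\le\int_{-|t|}^{|t|}|E_nv_{n,s}^{\otimes n}|\,ds\longrightarrow0 .
$$
On the other hand,
$$
\langle\Omega_n,e^{it\widehat B/\sqrt n}\Omega_n\rangle=\cos^n\big(t|\gamma|/\sqrt n\big)\longrightarrow e^{-t^2|\gamma|^2/2}.
$$
Replacing $H_n$ by $L_n$ changes $e^{itA_n}$ by at most $C|t|\log(n+1)/\sqrt n$ in norm. Hence $(Z_n-nD^\infty(\rho))/\sqrt n$ converges in law to $N(0,|\gamma|^2)$. Lemma 4.4 gives (1.4) with $V=|\gamma|^2$, which is (2.1).

The two propositions remain to be proved.

*Proof of Proposition 4.6.* Let $U(x)=(1+|x|^2)u(x)$. For $|x|,|y|\le1$, put $z=(x+y)/2$, $w=(x-y)/2$ and $s=1+|z|^2+|w|^2$. Then
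$$
\tfrac12|\omega+x\rangle\langle\omega+x|+\tfrac12|\omega+y\rangle\langle\omega+y|=|\omega+z\rangle\langle\omega+z|+|w\rangle\langle w| .
$$
Let $\mu$ be the marginal of this operator on $\mathcal H$, divided by its trace $s$. Apply the upper bound of Lemma B.2 to the decomposition on the left, and the lower bound to the one on the right. With $t=|w|^2/s$, we get
$$
U(z)-s\big(h(t)+t\log\kappa\big)\le sD^\infty(\mu)\le\tfrac12\big(U(x)+U(y)\big).
$$
Since $h(t)\le Ct^{3/4}$,
$$
U\Big(\frac{x+y}2\Big)\le\frac{U(x)+U(y)}2+C|x-y|^{3/2}. \tag{4.7}
$$

Set $g_j(x)=2^j\big(U(2^{-j}x)-U(0)\big)$. Applying (4.7) to $2^{-j}x$ and $0$ gives $g_{j+1}(x)\le g_j(x)+C2^{-j/2}|x|^{3/2}$. These errors are summable over $j$. So $g_j(x)$ has a limit $g(x)\in[-\infty,\infty)$, and
$$
g(x)\le U(x)-U(0)+C|x|^{3/2}.
$$
Applying (4.7) to $2^{-j}x$ and $2^{-j}y$ shows that $g$ is midpoint convex. In particular $g(x)+g(-x)\ge2g(0)=0$, so $g$ is finite. Being bounded above, $g$ is convex on the open unit ball. Let $\ell$ be a subgradient of $g$ at $0$. Since $|U(x)-u(x)|\le C|x|^2$, the result follows. ∎

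*Proof of Proposition 4.7.* From $D_n\ge nD^\infty$ and Proposition 4.6,
$$
\Delta_n(\theta)\ge\ell(\theta)-C|\theta|^{3/2}n^{-1/4}\qquad\text{for }|\theta|<\sqrt n. \tag{4.8}
$$
It remains to bound $\Delta_n$ from above.

By (1.5), $\Delta_n(0)\to0$, and by (4.6), $\langle A_n\rangle_\omega\to0$. So Theorem 4.5(i) applies to $A_n$ with $v_n=\omega$. Taylor's formula and (4.6) provide real linear forms $\ell_n$ such that
$$
\Delta_n(\theta)\le\ell_n(\theta)+C|\theta|^2+o(1)\qquad\text{uniformly for }|\theta|\le1 .
$$
Comparing with (4.8) on the sphere $|\theta|=t$ gives $\limsup_n\|\ell_n-\ell\|\le Ct$ for each $t\in(0,1]$. Hence $\ell_n\to\ell$, and there are $\eta_n\to0$ such that
$$
\Delta_n(\theta)\le\ell(\theta)+C|\theta|^2+\eta_n\qquad\text{for }|\theta|\le1. \tag{4.9}
$$

We remove the quadratic term by subadditivity. Fix $R$ and an integer $k\ge R^2$, and let $m=\lfloor n/k\rfloor$. For every state, $D_n\le kD_m+Ck$. If $|\theta|\le R$, then $\theta'=\theta\sqrt{m/n}$ has norm at most $R/\sqrt k\le1$, and $\theta'/\sqrt m=\theta/\sqrt n$. By (4.9),
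$$
\Delta_n(\theta)\le\frac{k\sqrt m}{\sqrt n}\,\Delta_m(\theta')+\frac{Ck}{\sqrt n}\le\frac{km}n\,\ell(\theta)+\frac{CR^2}{\sqrt k}+\sqrt k\,|\eta_m|+\frac{Ck}{\sqrt n}.
$$
Let $n\to\infty$ and then $k\to\infty$. ∎

## Appendix A: Proof of Theorem 4.5

Conjugating $A_n$ by a unitary of the form $U^{\otimes n}$ preserves the Lipschitz bound. We may thus assume that $v_n=v$ is fixed, and we identify $v^\perp$ with $\mathbb C^{q-1}$.

Let $\xi_n(\theta)=(v+\theta/\sqrt n)^{\otimes n}$. Then $|\xi_n(\theta)|^2=(1+|\theta|^2/n)^n\le e^{|\theta|^2}$. The normalization of $v+\theta/\sqrt n$ is within $|\theta|/\sqrt n$ of $v$, so Lemma 4.3 gives
$$
|A_n\xi_n(\theta)|\le M\big(1+2|\theta|+\sqrt q\big)e^{|\theta|^2/2}.
$$
Consequently the polynomials
$$
k_n(\zeta,\theta)=\langle\xi_n(\bar\zeta),A_n\xi_n(\theta)\rangle,\qquad(\zeta,\theta)\in\mathbb C^{q-1}\times\mathbb C^{q-1},
$$
are locally bounded, uniformly in $n$. Since
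$$
\varphi_n(\theta)=(1+|\theta|^2/n)^{-n}\,k_n(\bar\theta,\theta),
$$
assertion (i) follows from Cauchy's estimates.

Under the assumption of (ii), every locally uniform limit of a subsequence of $(k_n)$ is an entire function which vanishes on $\{\zeta=\bar\theta\}$. Such a function is zero, as one sees by differentiating in $\theta$ and $\bar\theta$ at the origin. By Montel's theorem, $k_n\to0$ locally uniformly.

Expand $A_nv^{\otimes n}=\sum_\alpha c_{n,\alpha}|\alpha\rangle$ in the orthonormal basis of symmetric vectors, where $\alpha\in\mathbb N^{q-1}$ lists the occupation numbers in $v^\perp$. Then
$$
k_n(\zeta,0)=\sum_{|\alpha|\le n}\Big(\frac{n!}{(n-|\alpha|)!\,n^{|\alpha|}\,\alpha!}\Big)^{1/2}c_{n,\alpha}\,\zeta^\alpha .
$$
The coefficient in front of $c_{n,\alpha}\zeta^\alpha$ tends to $1/\sqrt{\alpha!}$. Hence $c_{n,\alpha}\to0$ for each $\alpha$. By Lemma 4.3, $\sum_\alpha|\alpha||c_{n,\alpha}|^2\le qM^2$. Therefore, for every $m\geq1$,
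$$
\limsup_n|A_nv^{\otimes n}|^2\le qM^2/m .
$$
This proves (ii). ∎

## Appendix B: Auxiliary results

The first lemma is known. The variable $Z$ was introduced by Nussbaum and Szkoła [17]. Part (i) is due to Li [15], and part (ii) is a refinement of the bound of [17]; see [12].

**Lemma B.1.** *Let $\mu=\sum_ip_i|e_i\rangle\langle e_i|$ be a state, with all $p_i>0$. Let $\sigma=\sum_js_j|g_j\rangle\langle g_j|\ge0$, where $(g_j)$ is an orthonormal basis, and assume that the support of $\sigma$ contains that of $\mu$. Let $Z$ take the value $\log(p_i/s_j)$ with probability $p_i|\langle e_i,g_j\rangle|^2$. For every real $a$:*

*(i) if $\mathbb P(Z<a)\le\varepsilon$, then $\beta(\varepsilon;\mu,\sigma)\le e^{-a}$;*

*(ii) $\varepsilon+e^a\beta(\varepsilon;\mu,\sigma)\ge\mathbb E\,(1+e^{Z-a})^{-1}$.*

*Proof.* (i) Order the $p_i$ increasingly, and let $Q_i$ be the spectral projection of $\sigma$ on $[0,e^{-a}p_i]$. Let $T$ be the projection on the span of the vectors $Q_ie_i$. Then $\langle e_i,Te_i\rangle\ge\langle e_i,Q_ie_i\rangle$, so $\operatorname{Tr}\mu T\ge\mathbb P(Z\ge a)$. The Gram–Schmidt procedure gives an orthonormal basis of the range of $T$ with at most one vector for each $i$, and that vector lies in the range of $Q_i$. Hence $\operatorname{Tr}\sigma T\le e^{-a}\sum_ip_i=e^{-a}$.

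(ii) Every test satisfies $T\ge T^2$ and $1-T\ge(1-T)^2$. Therefore
$$
\operatorname{Tr}\mu(1-T)+e^a\operatorname{Tr}\sigma T\ge\sum_{i,j}\Big(p_i|\langle g_j,(1-T)e_i\rangle|^2+e^as_j|\langle g_j,Te_i\rangle|^2\Big).
$$
Apply $b|x|^2+c|y|^2\ge\frac{bc}{b+c}|x+y|^2$ to each term. ∎

The second lemma adapts to our axioms two standard properties of regularized entanglement measures [6, 25]. We write $h(t)=-t\log t-(1-t)\log(1-t)$.

**Lemma B.2.** *For states $\mu_0,\mu_1$ on $\mathcal H$, $t\in[0,1]$ and $\mu=(1-t)\mu_0+t\mu_1$,*
$$
(1-t)D^\infty(\mu_0)-h(t)-t\log\kappa\le D^\infty(\mu)\le(1-t)D^\infty(\mu_0)+tD^\infty(\mu_1).
$$

*Proof.* Write $\mu^{\otimes n}=\sum_Iw_I\mu_I$, where $\mu_I$ has $\mu_1$ on the factors in $I$ and $\mu_0$ elsewhere, and $w_I=t^{|I|}(1-t)^{n-|I|}$. Joint convexity of the relative entropy, (A1) and (A2) give
$$
D_n(\mu)\le\sum_Iw_I\big(D_{n-|I|}(\mu_0)+D_{|I|}(\mu_1)\big).
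$$
The upper bound follows by the law of large numbers.

For the lower bound, let $\sigma\in F_n$. Since $S(\mu^{\otimes n})\le\sum_Iw_IS(\mu_I)+nh(t)$,
$$
D(\mu^{\otimes n}\|\sigma)\ge\sum_Iw_ID(\mu_I\|\sigma)-nh(t).
$$
Tracing out the factors in $I$ and using (A4),
$$
D(\mu_I\|\sigma)\ge D_{n-|I|}(\mu_0)-|I|\log\kappa\ge(n-|I|)D^\infty(\mu_0)-|I|\log\kappa .
$$
Sum over $I$, minimize over $\sigma$, divide by $n$ and let $n\to\infty$. ∎

## References

[1] Berezin, F. A. (1972). Covariant and contravariant symbols of operators. *Math. USSR-Izv.* **6**.

[2] Berta, M., Brandão, F. G. S. L., Gour, G., Lami, L., Plenio, M. B., Regula, B. and Tomamichel, M. (2023). On a gap in the proof of the generalised quantum Stein's lemma and its consequences for the reversibility of quantum resources. *Quantum* **7** 1103.

[3] Brandão, F. G. S. L. and Plenio, M. B. (2010). A generalization of quantum Stein's lemma. *Comm. Math. Phys.* **295** 791–828.

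[4] Christandl, M., König, R. and Renner, R. (2009). Postselection technique for quantum channels with applications to quantum cryptography. *Phys. Rev. Lett.* **102** 020504.

[5] De Palma, G., Marvian, M., Trevisan, D. and Lloyd, S. (2021). The quantum Wasserstein distance of order 1. *IEEE Trans. Inform. Theory* **67** 6627–6643.

[6] Donald, M. J., Horodecki, M. and Rudolph, O. (2002). The uniqueness theorem for entanglement measures. *J. Math. Phys.* **43** 4252–4272.

[7] Fang, K., Fawzi, H. and Fawzi, O. (2024). Generalized quantum asymptotic equipartition. arXiv:2411.04035.

[8] Fang, K., Wang, X., Tomamichel, M. and Duan, R. (2019). Non-asymptotic entanglement distillation. *IEEE Trans. Inform. Theory* **65** 6454–6465.

[9] Hayashi, M. and Tomamichel, M. (2016). Correlation detection and an operational interpretation of the Rényi mutual information. *J. Math. Phys.* **57** 102201.

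[10] Hayashi, M. and Yamasaki, H. (2024). Generalized quantum Stein's lemma and second law of quantum resource theories. arXiv:2408.02722.

[11] Hiai, F. and Petz, D. (1991). The proper formula for relative entropy and its asymptotics in quantum probability. *Comm. Math. Phys.* **143** 99–114.

[12] Jakšić, V., Ogata, Y., Pillet, C.-A. and Seiringer, R. (2012). Quantum hypothesis testing and non-equilibrium statistical mechanics. *Rev. Math. Phys.* **24** 1230002.

[13] Kahn, J. and Guţă, M. (2009). Local asymptotic normality for finite dimensional quantum systems. *Comm. Math. Phys.* **289** 597–652.

[14] Lami, L. (2024). A solution of the generalised quantum Stein's lemma. arXiv:2408.06410.

[15] Li, K. (2014). Second-order asymptotics for quantum hypothesis testing. *Ann. Statist.* **42** 171–189.

[16] Mazzola, G., Sutter, D. and Renner, R. (2026). Robust generalized quantum Stein's lemma. Preprint.

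[17] Nussbaum, M. and Szkoła, A. (2009). The Chernoff lower bound for symmetric quantum hypothesis testing. *Ann. Statist.* **37** 1040–1057.

[18] Ogawa, T. and Nagaoka, H. (2000). Strong converse and Stein's lemma in quantum hypothesis testing. *IEEE Trans. Inform. Theory* **46** 2428–2433.

[19] Rains, E. M. (2001). A semidefinite program for distillable entanglement. *IEEE Trans. Inform. Theory* **47** 2921–2933.

[20] Rubboli, R. and Tomamichel, M. (2024). New additivity properties of the relative entropy of entanglement and its generalizations. *Comm. Math. Phys.* **405**.

[21] Strassen, V. (1962). Asymptotische Abschätzungen in Shannons Informationstheorie. In *Trans. Third Prague Conf. Information Theory* 689–723.

[22] Tomamichel, M. and Hayashi, M. (2013). A hierarchy of information quantities for finite block length analysis of quantum tasks. *IEEE Trans. Inform. Theory* **59** 7693–7710.

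[23] Vollbrecht, K. G. H. and Werner, R. F. (2001). Entanglement measures under symmetry. *Phys. Rev. A* **64** 062307.

[24] Wang, X. and Duan, R. (2017). Nonadditivity of Rains' bound for distillable entanglement. *Phys. Rev. A* **95** 062322.

[25] Winter, A. (2016). Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints. *Comm. Math. Phys.* **347** 291–313.
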